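\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{float}
\newfloat{algorithm}{t}{lop}
\floatname{algorithm}{Algorithm}

\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\CC{\mathcal{C}}
\def\Px{$\ell$-L $k$-CP}
\def\Repair{\textsc{Repair}}
\newcommand{\Oh}{{\mathcal{O}}}

\begin{document}

\title{Short Proofs for Bounded Length Graph Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can one $k$-coloring of an $n$-vertex graph be turned into another in at most $\ell$ single-vertex steps, with every intermediate coloring proper? Bonsma and Mouawad, and independently Johnson et al., proved that this question is fixed-parameter tractable in $k+\ell$. We give a proof with one short lemma. The algorithm starts from the empty sequence of steps. While the sequence fails, it picks a vertex at fault and guesses one more step for that vertex. The running time is $\Oh(k^\ell(\ell+1)!\cdot n)$, which improves the bounds of both papers. We also give short proofs of the two hardness theorems of Bonsma and Mouawad: W[1]-hardness for the parameter $\ell$, and strong NP-hardness for each fixed $k\ge4$.
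\end{abstract}

\section{Introduction}

The {\em $k$-color graph} $\CC_k(G)$ has the proper $k$-colorings of a graph $G$ as its vertices, with an edge between two colorings that disagree on a single vertex. Reachability in $\CC_k(G)$ is decidable in polynomial time when $k\le3$~\cite{CHJ11}, and is PSPACE-complete for each fixed $k\ge4$~\cite{BC09}. This note concerns the version in which the number of steps is limited.

\medskip
\noindent
{\em $\ell$-Length $k$-Color Path (\Px):}\\
{\sc Instance:} An $n$-vertex graph $G$, integers $k,\ell\ge0$, and $k$-colorings $\alpha,\beta$ of $G$.\\
{\sc Question:} Is the distance between $\alpha$ and $\beta$ in $\CC_k(G)$ at most $\ell$?
\medskip

The main theorem of Bonsma and Mouawad~\cite{BM14} is that \Px\ is fixed-parameter tractable (FPT) in $k+\ell$. Their algorithm takes time $2^{k(\ell+1)}\ell^\ell n^{\Oh(1)}$. One branching procedure guesses which vertices change and which colors they visit, a second one searches for an order of the steps, and the analysis takes five lemmas. The independent proof of Johnson, Kratsch, Kratsch, Patel and Paulusma~\cite{JKKPP16} builds a vertex set of bounded size, shows that a shortest path recolors nothing outside it, and then searches it exhaustively, in time $\Oh((k\ell)^{\ell^2+\ell}\ell n^2)$. Bonsma, Mouawad, Nishimura and Raman~\cite{BMNR14} extended the theorem to constraint satisfaction problems.

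The proof in Section~\ref{sec:fpt} needs no preliminary stage that locates the vertices to be recolored, and it makes no use of minimality. It grows a subsequence of an unknown solution, and permits that subsequence to be illegal. Each failure points to one vertex that is missing a step, so only the color and the position of that step have to be guessed. Growing a sequence by insertions is not our idea: B\"ackstr\"om, Jonsson, Ordyniak and Szeider~\cite[Section~6.1]{BJOS15} use it for post-unique planning problems, and theirs is the closest argument that we know. Our contribution is to see that it settles the recoloring problem directly.

Bonsma and Mouawad also proved that \Px\ is W[1]-hard for the parameter $\ell$ alone, and strongly NP-hard for each fixed $k\ge4$. We reprove these results in Sections~\ref{sec:whard} and~\ref{sec:nphard}. The first reduction replaces their graphs that need $2t-1$ colors by a single edge. The second needs no lists or forbidding paths, and only subdivides the arcs of a digraph. Table~\ref{table:summary} compares the proofs. The three sections are independent of each other, and the only outside results they use are the hardness of two standard problems.

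\begin{table}
\caption{The three results and the ingredients of their proofs}
\label{table:summary}
\centering
\footnotesize
\begin{tabular}{|l|l|l|}
\hline
 & In \cite{BM14} & Here\\
\hline
W[1]-hard in $\ell$ & complement of $K_t\times K_t$, & one swap and $t$ selectors,\\
 & color guards, $\ell=2t^2+2t$ & $\ell=4t+3$\\
\hline
Strongly NP-hard, & lists, eight forbidding & every arc\\
fixed $k\ge4$ & paths per edge & subdivided twice\\
\hline
FPT in $k+\ell$ & two branching procedures, & one branching rule,\\
 & time $2^{k(\ell+1)}\ell^\ell n^{\Oh(1)}$ & time $\Oh(k^\ell(\ell+1)!\cdot n)$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

Graphs are simple, nonempty and given by adjacency lists. Write $[k]=\{1,\ldots,k\}$. A {\em $k$-coloring} of $G$ is a map $V(G)\to[k]$ that gives adjacent vertices different colors. See~\cite{CFK15} for the notions of parameterized complexity.

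A {\em move} is a pair $(v,c)\in V(G)\times[k]$. It is a move {\em of $v$}, and its effect is to give $v$ the color $c$. Any sequence $\sigma$ of moves can be played starting from $\alpha$, whether or not conflicts arise; $|\sigma|$ denotes its number of moves. A vertex $u$ {\em blocks} a move $(v,c)$ of $\sigma$ if $u$ is adjacent to $v$ and has color $c$ just before that move. We call $\sigma$ a {\em solution} if none of its moves is blocked and it ends in $\beta$. A move turns a $k$-coloring into a $k$-coloring exactly when it is not blocked. Hence an instance of \Px\ is a yes-instance if and only if it has a solution with at most $\ell$ moves. A {\em subsequence} is obtained by deleting any set of moves.

\section{W[1]-hardness}\label{sec:whard}

The source problem is the following.

\medskip
\noindent
{\em Multicolored Independent Set:}\\
{\sc Instance:} A graph $H$ whose vertices are partitioned into classes $V_1,\ldots,V_t$.\\
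{\sc Question:} Is there an independent set $\{v_1,\ldots,v_t\}$ with $v_i\in V_i$ for all $i$?
\medskip

It is W[1]-hard for the parameter $t$~\cite[Chapter~13]{CFK15}. (To reduce from Independent Set, take $t$ copies of the vertex set, and join vertices in different copies whose originals are equal or adjacent.)

Two devices below come from~\cite{BM14}: an independent set moves to a spare color to release its own colors, and two adjacent vertices must swap colors. The clique that enforces lists is from~\cite{BC09}. Selector vertices with a class as their list appear in~\cite{FFL11}.

\paragraph{Construction}
Name the vertices of $H$ by $4,\ldots,k$, so that each of them is also a color. Add vertices $s_1,\ldots,s_t,a,b$. Join each $s_i$ to $a$ and to all of $V_i$, and join $a$ to $b$. Define lists and colorings by
\[
\begin{array}{c|cccc}
 & v\in V(H) & s_i & a & b\\
\hline
L & \{v,1\} & V_i\cup\{3\} & \{1,2,3\} & \{1,2\}\\
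\alpha & v & 3 & 1 & 2\\
\beta & v & 3 & 2 & 1
\end{array}
\]
To obtain $G$, add a clique $x_1,\ldots,x_k$ with $\alpha(x_c)=\beta(x_c)=c$, and join $x_c$ to each vertex of the table whose list omits $c$. Both $\alpha$ and $\beta$ are $k$-colorings of $G$. No $x_c$ can ever be recolored, since it sees all other colors in the clique. So the only effect of the clique is to confine the other vertices to their lists. Put $\ell=4t+3$.

\begin{lem}\label{lem:W}
If $H$ has a multicolored independent set, then $\alpha$ and $\beta$ are at distance at most $\ell$ in $\CC_k(G)$. If they are joined by any path at all, then $H$ has such a set.
\end{lem}

\PF
Let $\{v_1,\ldots,v_t\}$ be such a set. Give every $v_i$ color $1$, which is possible by independence. Then give each $s_i$ the released color $v_i$. Now play $(a,3),(b,1),(a,2)$, and undo the first $2t$ moves in reverse order. These $4t+3$ moves form a solution.

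Conversely, take a path from $\alpha$ to $\beta$, and its first step that recolors $a$ or $b$. Just before it, $a$ has color $1$ and $b$ has color $2$, so the step can only be $(a,3)$. At that moment no $s_i$ has color $3$, so $s_i$ has some color $v_i\in V_i$. Its neighbor $v_i$ must then have color $1$. The vertices $v_1,\ldots,v_t$ share a color, so they are independent.
\QED

The construction takes polynomial time and $\ell$ depends only on $t$, so we have:

\begin{thm}\label{thm:W}
With $\ell$ as the only parameter, \Px\ is W[1]-hard.
\end{thm}

\section{NP-hardness}\label{sec:nphard}

Fix $k\ge4$. We start from one of Karp's NP-complete problems~\cite{Karp72}.

\medskip
\noindent
{\em Directed Feedback Vertex Set:}\\
{\sc Instance:} A digraph $D$ and an integer $t\le|V(D)|$.\\
{\sc Question:} Is there a set $F$ of at most $t$ vertices such that $D-F$ is acyclic?
\medskip

If a vertex wants the present color of a neighbor, it has to wait for that neighbor. Cambie, Cames van Batenburg and Cranston~\cite{CCC24} record this relation in their {\em colour-shift digraph}, and bound the distance from below using its cycles of length two. We arrange for this digraph to be a subdivision of $D$.

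\paragraph{Construction}
Form $D'$ from $D$ by replacing each arc $uv$ with a directed path $u,x_{uv},y_{uv},v$. Let $G$ be the undirected graph underlying $D'$, let $n=|V(G)|$, and put $\ell=n+t$. Define
\[
\begin{array}{c|ccc}
 & v\in V(D) & x_{uv} & y_{uv}\\
\hline
\alpha & 1 & 2 & 3\\
\beta & 2 & 3 & 1
\end{array}
\]
For every arc $pq$ of $D'$,
\begin{equation}\label{eq:arc}
\beta(p)=\alpha(q),\quad\text{and the colors }\alpha(p),\ \alpha(q),\ \beta(q)\text{ are distinct.}
\end{equation}
In particular, $\alpha$ and $\beta$ are $k$-colorings of $G$.

\begin{lem}\label{lem:NP}
The distance between $\alpha$ and $\beta$ in $\CC_k(G)$ is at most $n+t$ if and only if $D-F$ is acyclic for some set $F$ of at most $t$ vertices.
\end{lem}

\PF
Given such an $F$, the digraph $D'-F$ is acyclic too. First give the vertices of $F$ color $4$. Then give the vertices of $D'-F$ their colors under $\beta$, treating each one after all of its out-neighbors in $D'-F$. Finally give the vertices of $F$ their colors under $\beta$. This takes $n+|F|$ moves. Color $4$ causes no conflict, because $F$ is independent in $G$. By~(\ref{eq:arc}), any other conflict on an arc $pq$ would need $p$ to have color $\beta(p)$ while $q$ still has color $\alpha(q)$. But in our order $q$ leaves $\alpha(q)$ before $p$ receives $\beta(p)$.

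Conversely, take a path of length at most $n+t$. It recolors every vertex, so the set $X$ of vertices recolored more than once has size at most $t$. If $pq$ is an arc of $D'-X$, then the only move of $p$ gives it color $\beta(p)=\alpha(q)$, so the only move of $q$ comes earlier. Hence $D'-X$ is acyclic. Every directed cycle through $x_{uv}$ or $y_{uv}$ contains $u$, so replacing each such vertex of $X$ by $u$ gives the required $F$.
\QED

The reduction is polynomial even if $\ell\le2n$ is written in unary. With that encoding a solution is a certificate of polynomial size. Therefore:

\begin{thm}\label{thm:NP}
For each fixed $k\ge4$, \Px\ is NP-complete when $\ell$ is given in unary.
\end{thm}

\section{FPT algorithm}\label{sec:fpt}

Call a vertex $u$ an {\em obstacle} for a sequence $\sigma$ of moves if $u$ blocks some move of $\sigma$, or if $u$ ends with a color other than $\beta(u)$. Thus the solutions are exactly the sequences without obstacles. Algorithm~\ref{alg:repair} takes any obstacle and gives it one more move, in all possible ways. It is first called on the empty sequence.

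\begin{algorithm}[H]
\caption{\Repair$(\sigma)$}
\label{alg:repair}
\begin{enumerate}
\item If $\sigma$ has no obstacle, return YES.
\item If $|\sigma|=\ell$, return NO.
\item Let $u$ be any obstacle for $\sigma$. For each color $c\in[k]$ and each of the $|\sigma|+1$ positions, insert $(u,c)$ into $\sigma$ at that position and call \Repair\ on the result. Return YES if some call does, and NO otherwise.
\end{enumerate}
\end{algorithm}

\begin{lem}\label{lem:insert}
Let $\sigma$ be a subsequence of a solution $\tau$, and let $u$ be an obstacle for $\sigma$. Then a move of $u$ can be inserted into $\sigma$ so that the result is still a subsequence of $\tau$.
\end{lem}

\PF
Mark moves of $\tau$ that form a copy of $\sigma$. Suppose that every move of $u$ in $\tau$ is marked. The color of $u$ is affected only by its own moves, so $u$ has the same color in $\sigma$ as in $\tau$ just before each marked move, and also at the end. Then $u$ is an obstacle for $\tau$, a contradiction. So some move of $u$ is unmarked, and marking it gives the required subsequence.
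\QED

\begin{thm}\label{thm:FPT}
\Px\ can be solved in time $\Oh(k^\ell(\ell+1)!\cdot n)$. In particular, it is fixed-parameter tractable in $k+\ell$.
\end{thm}

\PF
The algorithm answers YES only if it has found a solution with at most $\ell$ moves. Conversely, let $\tau$ be such a solution. The empty sequence is a subsequence of $\tau$. If a subsequence $\sigma$ of $\tau$ has an obstacle, then Lemma~\ref{lem:insert} shows that $|\sigma|<|\tau|\le\ell$, and that Step~3 tries a longer subsequence of $\tau$. So some branch stays among the subsequences of $\tau$ until it returns YES.

A call at depth $j<\ell$ makes at most $k(j+1)$ further calls, so the total number of calls is at most $\sum_{j=0}^{\ell}k^jj!\le2k^\ell\ell!$. Each call takes time $\Oh((\ell+1)n)$: play $\sigma$, inspect the neighbors of the moving vertex at each move, and compare the outcome with $\beta$.
\QED

Since $(\ell+1)!\le2^\ell\ell^\ell$ and $2k\le2^k$, we have $k^\ell(\ell+1)!\le2^{k\ell}\ell^\ell$. So Theorem~\ref{thm:FPT} includes the time bound of~\cite{BM14}.

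The argument also yields the extension in~\cite{BMNR14} to constraints of arity at most $r$ over a domain of size $k$. A variable with the wrong final value is treated as above. If instead an assignment along $\sigma$ violates a constraint, then some variable of that constraint has an unmarked move, as otherwise $\tau$ would violate it too. Branching on this variable as well gives $\Oh((rk)^\ell\ell!)$ calls.

\end{document}
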